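\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{{\it Claim}}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\inn}{\mathrm{inn}}
\newcommand{\dH}{d_\mathrm{H}}

\title{Instability, feedback vertex sets, and the parity of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The instability of a digraph is the largest number of wrong guesses that a team can guarantee in the hat game played on that digraph. Gadouleau proved that, over large alphabets, it equals the minimum size of a feedback vertex set. He gave one sufficient alphabet size for digraphs and another for undirected graphs, by two separate constructions. In this paper, we derive his whole theorem from one parity identity. The proof also gives a stronger statement: any alphabet of size at least $2^d$ suffices, where $d$ is the maximum number of chordless cycles through a vertex. Finally, we show that some digraphs need an alphabet of size doubly exponential in the number of vertices.
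\end{abstract}

\section{Introduction} \label{sec:intro}

A \textbf{finite dynamical system} (FDS) is a map $f : A^n \to A^n$, where $A$ is an alphabet of $q$ symbols. Its \textbf{interaction graph} has an arc from $u$ to $v$ when the $v$-th coordinate of $f(x)$ depends on $x_u$. An FDS whose interaction graph is contained in a digraph $D$ is also a strategy in a \textbf{hat game} on $D$: player $v$ wears a hat of colour $x_v$, sees the hats of its in-neighbours, and guesses that its own colour is $f_v(x)$. In Riis's guessing game \cite{Rii07}, which models network coding, the players try to be all correct as often as possible. In Winkler's game \cite{Win01, BHKL08}, they try to guarantee many correct guesses.

The \textbf{instability} $i(D,q)$, introduced by Gadouleau \cite{Gad18}, is the largest number of wrong guesses that they can guarantee. It never exceeds $\tau(D)$, the minimum size of a feedback vertex set. The main theorem on this quantity \cite[Theorem 2]{Gad18} states that $i(D,q)$ tends to $\tau(D)$, and that $i(D,q) = \tau(D)$ in two explicit cases. The first is $q = 2^{\chi'(D)}$, where $\chi'(D)$ is the number of colours needed to colour the chordless cycles so that intersecting cycles get different colours. The second is $q = 2^{\Delta(D)}$, where $D$ is undirected and has maximum degree $\Delta(D)$.

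The only earlier proof that we know is the one in \cite{Gad18}. It starts from the classical \textbf{negative cycle}: each player on a cycle copies the bit of its predecessor, except one, who negates it. It then colours the chordless cycles and runs negative cycles in one bit position per colour. This can use one bit too many on undirected graphs, so these get a second construction and a second verification, in which two index matrices match the bit positions at the ends of each edge. Lastly, the limit follows from a separate proposition on monotonicity in $q$.\\
~\\
In this paper, we give a simpler proof. We keep Gadouleau's idea of running a negative cycle on every chordless cycle, but we name each bit by a vertex and a cycle through it. The vertices then never have to agree on bit positions, and one formula defines an FDS that changes the parity of every chordless cycle, for every digraph and every large enough alphabet. The colouring, the undirected construction and the monotonicity proposition all become unnecessary.

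Section \ref{sec:background} fixes the notation. Section \ref{sec:instability} contains the entire proof, which uses no outside result: Theorem \ref{th:main} is the strengthened statement and Corollary \ref{cor:gadouleau} is Gadouleau's theorem. Section \ref{sec:alphabet} is a complement, in which Theorem \ref{th:lower} shows that very large alphabets cannot be avoided.

\section{Background} \label{sec:background}

\subsection{Digraphs}

We follow the notation of \cite{Gad18}. Throughout, $D$ is a loopless digraph on $V = \{1, \dots, n\}$, and $\inn(v)$ is the in-neighbourhood of $v$. All cycles are directed. A \textbf{feedback vertex set} is a set of vertices that meets every cycle, and $\tau(D)$ is the least size of such a set.

A cycle is \textbf{chordless} if its vertices span no arcs other than its own. A chord yields a shorter cycle on some of the same vertices, so a set that meets every chordless cycle is a feedback vertex set. We write $\chi'(D)$ for the least number of classes in a partition of the chordless cycles into classes of vertex-disjoint cycles. An undirected graph is viewed as a digraph with two opposite arcs for each edge; its chordless cycles are then exactly its edges.

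\subsection{Finite dynamical systems and instability}

For $q \ge 2$, let $[q] = \{0, \dots, q-1\}$, and let $F(D,q)$ be the set of maps $f = (f_1, \dots, f_n) : [q]^n \to [q]^n$ in which each $f_v(x)$ depends only on the values $x_u$ with $u \in \inn(v)$. For two states $x, y \in [q]^n$, put $\Delta(x,y) = \{v : x_v \ne y_v\}$ and $\dH(x,y) = |\Delta(x,y)|$. Thus $\Delta(x,f(x))$ is the set of players who guess wrongly. The \textbf{instability} is defined by
$$
	i(f) := \min_{x \in [q]^n} \dH(x,f(x)), \qquad
	i(D,q) := \max_{f \in F(D,q)} i(f), \qquad
	i(D) := \max_{q \ge 2} i(D,q).
$$

\section{Instability and feedback vertex sets} \label{sec:instability}

Let $\mathcal{C}_v$ be the set of chordless cycles through $v$, and let $d(D) := \max_{v \in V} |\mathcal{C}_v|$.

\begin{theorem} \label{th:main}
For any digraph $D$ and any $q \ge 2^{d(D)}$, we have $i(D,q) = \tau(D)$.
\end{theorem}

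\begin{proof}
The upper bound is the standard argument, as in \cite{Gad18}. Let $f \in F(D,q)$ and let $I$ be a minimum feedback vertex set. Set $x_v = 0$ for $v \in I$, then set $x_v = f_v(x)$ for the other vertices, following a topological order of $D - I$. Each step uses only values that are already set. Then $\Delta(x,f(x)) \subseteq I$, so $i(f) \le \tau(D)$.

For the lower bound, fix for each $v$ a surjection $\pi_v : [q] \to \{0,1\}^{\mathcal{C}_v}$. For any state $x$ and any $C \in \mathcal{C}_v$, write $x[v,C]$ for the bit of $\pi_v(x_v)$ indexed by $C$, and write $v^C$ for the predecessor of $v$ on $C$. Let $f_v(x)$ be the least element of $[q]$ whose bits are
$$
	f(x)[v,C] \equiv x[v^C,C] + \mathbf{1}_{v = \min C} \pmod 2 \qquad \text{for all } C \in \mathcal{C}_v.
$$
It exists because $\pi_v$ is onto, and $f \in F(D,q)$ because $v^C \in \inn(v)$. Summing over the vertices of any chordless cycle $C$ gives
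$$
	\sum_{v \in C} f(x)[v,C] \equiv \sum_{v \in C} x[v,C] + 1 \pmod 2,
$$
so $x$ and $f(x)$ differ somewhere on $C$. Hence $\Delta(x,f(x))$ is a feedback vertex set for every $x$, and $i(f) \ge \tau(D)$.
\end{proof}

\begin{corollary}[{Gadouleau \cite[Theorem 2]{Gad18}}] \label{cor:gadouleau}
Every digraph $D$ satisfies
$$
	i(D) = \lim_{q \to \infty} i(D,q) = \tau(D).
$$
The value $\tau(D)$ is attained at $q = 2^{\chi'(D)}$, and also at $q = 2^{\Delta(D)}$ when $D$ is undirected.
\end{corollary}

\begin{proof}
The upper bound above holds for every $q$, so Theorem \ref{th:main} gives both the maximum and the limit. The cycles in $\mathcal{C}_v$ pairwise meet, so $d(D) \le \chi'(D)$. If $D$ is undirected, then $\mathcal{C}_v$ is the set of edges at $v$, so $d(D) = \Delta(D)$.
\end{proof}

The inequality $d(D) \le \chi'(D)$ can be strict for oriented graphs. For instance, take the tournament on $\mathbb{Z}_5$ with arcs $(v,v+1)$ and $(v,v+2)$. Its chordless cycles are the five triangles $(v, v+1, v+3)$. Any two of them meet, and each vertex lies on three. Theorem \ref{th:main} therefore applies from $q = 8$, whereas $2^{\chi'(D)} = 32$.

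\section{Digraphs that need a large alphabet} \label{sec:alphabet}

A chordless cycle is determined by its vertex set, so $d(D) \le 2^{n-1}$ and Theorem \ref{th:main} applies whenever $q \ge 2^{2^{n-1}}$. We now show that the double exponential is necessary. The last two steps of the proof adapt an argument of Lubetzky, Shapira and Sudakov on the girth of digraphs in which every pair of vertices is dominated (see the final remark of \cite{KS16}), and Erd\H{o}s's halving argument for tournaments \cite{Erd63}.

\begin{theorem} \label{th:lower}
For any $m \ge 2$, there is a digraph $D$ on $n = 8m$ vertices such that $i(D,q) = \tau(D)$ only if $q \ge 2^{2^{m-1}}$.
\end{theorem}

\begin{proof}
For each $j \in \mathbb{Z}_{2m}$, take an undirected path $a_j, a'_j, b'_j, b_j$, with set of ends $U_j = \{a_j, b_j\}$. Add all four arcs from $U_j$ to $U_{j+1}$. An acyclic set has at most two vertices on each path, and if it has two, then one of them is an end. It cannot contain an end of every path, so it has fewer than $4m$ vertices. Thus $\tau(D) > 4m$.

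Let $f \in F(D,q)$ satisfy $i(f) = \tau(D)$, so that fewer than $4m$ players guess correctly in any state. Define a digraph $H$ on $\bigcup_j U_j \times [q]$ as follows. For $u \in U_j$ and $v \in U_{j+1}$, put an arc from $(u,\alpha)$ to $(v,\beta)$ if some state $x$, called a witness, satisfies
$$
	x_u = \alpha, \qquad x_{v'} = 0, \qquad f_v(x) = \beta.
$$

\begin{claim} \label{claim:girth}
$H$ has no closed walk of length $2m$.
\end{claim}

\begin{subproof}
Such a walk has one vertex $(v_j, \alpha_j)$ with $v_j \in U_j$ for each $j$. Let $w_j$ be the other vertex of $U_j$. Set $x_{v_j} = \alpha_j$ and $x_{v'_j} = 0$, and copy $x_{w_j}$ from a witness of the arc from $(v_j, \alpha_j)$ to $(v_{j+1}, \alpha_{j+1})$. The player $v_{j+1}$ sees only $v_j$, $w_j$ and $v'_{j+1}$, so it guesses correctly. The player $w'_j$ sees only $w_j$ and $v'_j$, so we can set $x_{w'_j}$ equal to its guess. This gives $4m$ correct guesses, a contradiction.
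\end{subproof}

\begin{claim} \label{claim:merge}
Let $l \ge 1$, $v \in U_{j+l}$ and $S \subseteq \{a_j\} \times [q]$ with $|S| \le 2^{l-1}$. Then some vertex of $\{v\} \times [q]$ can be reached from every vertex of $S$ by a walk of length $l$ in $H$.
\end{claim}

\begin{subproof}
By the definition of $H$, any two vertices $(a_k, \alpha)$ and $(b_k, \beta)$ have a common out-neighbour in $\{u\} \times [q]$ for each $u \in U_{k+1}$. This gives the case $l = 1$. For $l > 1$, split $S$ into two parts of size at most $2^{l-2}$. By induction, one part reaches some $(a_{j+l-1}, \alpha)$ and the other reaches some $(b_{j+l-1}, \beta)$ in $l-1$ steps. Take a common out-neighbour of these two vertices in $\{v\} \times [q]$.
\end{subproof}

Say that $y$ points to $z$ if $H$ has a walk of length $m$ from $y$ to $z$. Say that a pair of nonempty sets $(X,Y)$ has type $(r,s)$ if any $r$ or fewer vertices of $X$ point to a common vertex of $Y$, and any $s$ or fewer vertices of $Y$ point to a common vertex of $X$. We start with $X = \{a_0\} \times [q]$ and $Y = \{a_m\} \times [q]$. By Claim \ref{claim:merge}, this pair has type $(t,t)$, where $t = 2^{m-1}$.

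Suppose that the current pair has type $(r,s)$ with $r, s \ge 1$. By Claim \ref{claim:girth}, no two vertices point to each other. By averaging, either some vertex of $X$ points to at most half of $Y$, or some vertex of $Y$ points to at most half of $X$. In the first case, keep in $Y$ only the vertices to which it points. The new $Y$ is nonempty and the new pair has type $(r-1,s)$. The second case is symmetric. Repeat until $r = 0$ or $s = 0$. One of the two sets has then been at least halved $t$ times and is still nonempty, whence $q \ge 2^t$.
\end{proof}

In \cite[Section 2.2]{Gad19}, the equality $i(D,q) = \tau(D)$ is quoted as holding for all $q \ge 2^n$. This is true for undirected graphs, but Theorem \ref{th:lower} with $m \ge 7$ shows that it fails for digraphs in general. The corollary deduced there needs only some finite threshold, and is unaffected.

\end{document}
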